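\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Contiguous relations and free parameters]{Contiguous relations and the number of free parameters in Askey--Wilson type integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the parameters of an Askey--Wilson type integral be arbitrary monomials in several variables. We prove that if the integral satisfies a contiguous relation with $r+1$ terms, and the mean of its weight does not tend to zero as $q\to1$, then it has at most $2r+3$ free parameters. The bound is attained for every $r$, and we determine all the extremal weights at $q=1$. They are the Nassrallah--Rahman weight for $r=1$ and Rahman's seven-parameter weight for $r=2$. A similar characterization of Gustafson's multiple $q$-beta integral is also given.
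\end{abstract}
\maketitle

\section{Introduction}

Integrating the derivative of $x^a(1-x)^b$ over $[0,1]$ gives the two-term relation $(a+b)B(a+1,b)=aB(a,b)$, from which the beta integral can be evaluated. With one more factor in the integrand, the same argument gives only a three-term relation. For special choices of the parameters, the number of terms may drop again.

The $q$-beta integrals behave in the same way. The Askey--Wilson integral \cite{AW} has four free parameters and satisfies a two-term relation \cite{Askey}. The Nassrallah--Rahman integral \cite{NR,Rahman86} keeps such a relation with five, because its numerator parameter is tied to the others. Using $q$-partial differential equations, Liu \cite[Section~5]{Liu} obtained formulas for integrals with still more parameters, whose values are no longer single products.

This raises a question. If any multiplicative relations whatever may be imposed on the parameters, how many of them can remain free for a given number of terms? We answer it for every number of terms.

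Throughout, $0<q<1$, $z=e^{i\theta}$ and $x=z+z^{-1}$. We write
\[
(a;q)_\infty=\prod_{j\ge0}(1-aq^j),\qquad
h(\cos\theta;a_1,\dots,a_k)=\prod_{j=1}^k(a_jz;q)_\infty(a_j/z;q)_\infty .
\]

\begin{defn}
Let $t=(t_1,\dots,t_N)$ be complex variables near the origin. A parameter is an expression $cq^st^\alpha$, where $c\in\C^*$, $s\in\Q$ and $0\ne\alpha\in\mathbb{Z}_{\ge0}^N$. For any parameters $a_1,\dots,a_k,b_1,\dots,b_l$ we put
\begin{equation}\label{weight}
w(\theta)=h(\cos2\theta;1)\,v(\theta),\qquad
v(\theta)=\frac{h(\cos\theta;b_1,\dots,b_l)}{h(\cos\theta;a_1,\dots,a_k)},
\end{equation}
and $\mu_j=\int_0^\pi x^jw(\theta)\,d\theta$. The order of $w$ is the least $r$ such that $\mu_0,\dots,\mu_r$ are linearly dependent over the field of rational functions of $t$ and of fractional powers of $q$.
\end{defn}

Replacing $a_1$ by $q^ja_1$ multiplies $w$ by a polynomial of degree $j$ in $x$. So $w$ has order at most $r$ exactly when the integrals with $a_1,qa_1,\dots,q^ra_1$ in the first place satisfy a contiguous relation. This is the case, in particular, if all the integrals contiguous to $\mu_0$ span a space of dimension $r$. Quadratic, cubic and higher factors $h(\cos j\theta;a)$ are covered too, since they split into factors of the above kind after a substitution $t_i\mapsto t_i^j$.

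\begin{defn}
For a monomial $c$ in $t$, let $e_c$ be the number of the $a_j$ that equal $c$ at $q=1$, minus the number of the $b_j$ that do. Put
\[
\cS=\{c:e_c\neq0\},\qquad \Pi(z)=\prod_{c\in\cS}\Bigl(\frac{1-cz}{1-c/z}\Bigr)^{e_c}.
\]
The number of free parameters of $w$ is the largest number of algebraically independent elements of $\cS$. We call $w$ centred if $\Pi(i)=1$ identically in $t$.
\end{defn}

We shall see that $w$ is centred exactly when its mean $\mu_1/\mu_0$ tends to $0$ as $q\to1$. Integration by parts gives the following known upper bound for the order; compare \cite{KM,RS}.

\begin{prop}\label{pearson}
The order of $w$ is at most $\max\{k-3,l+1\}$. It is at most $r$ if
\begin{equation}\label{balance}
k=r+4,\qquad l=r,\qquad b_1\cdots b_r=q^ra_1\cdots a_{r+4}.
\end{equation}
\end{prop}
\begin{proof}
Regard $w$ as a function of $z$, and put
\[
L(z)=z^{-2}\prod_{j=1}^k(1-a_jz)\prod_{j=1}^l\Bigl(1-\frac{b_j}{qz}\Bigr),\qquad G(z)=\frac{L(z)w}{z^{-1}-z}.
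\]
From $(u;q)_\infty=(1-u)(qu;q)_\infty$ we get $G(1/(qz))=-G(z)$. For small $t$ the function $G$ is analytic on $1\le|z|\le1/q$, so its constant term is zero. As $w$ is invariant under $z\mapsto1/z$, this gives
\[
\int_0^\pi\frac{L(z)-L(1/z)}{z^{-1}-z}\,w(\theta)\,d\theta=0 .
\]
The quotient is a polynomial in $x$ of degree at most $\max\{k-3,l+1\}$. It is nonzero, being equal to $x$ at $t=0$. Under \eqref{balance} the coefficients of $z^{r+2}$ and $z^{-r-2}$ in $L$ are equal, and the degree is at most $r$.
\end{proof}

Our main theorem says that no other choice of the parameters, however intricate, does better than \eqref{balance}.

\begin{thm}\label{main}
Suppose that $w$ is not centred, has order $r$, and has $d$ free parameters. Then
\[
d\le2r+3 .
\]
If $d=2r+3$, then $\cS$ consists of $r+4$ monomials with $e_c=1$ and $r$ monomials with $e_c=-1$, and the two groups have the same product. Equality occurs for every $r\ge1$.
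\end{thm}

Thus, at $q=1$ and after common factors have been cancelled, an extremal weight satisfies \eqref{balance}. Up to the powers of $q$ in its parameters, it is the Nassrallah--Rahman weight when $r=1$. When $r=2$ it is the weight of Rahman's seven-parameter integral, which is a sum of two ${}_{10}\phi_9$ series \cite{Rahman88}.

\begin{rem}
Centred weights must be excluded. If the parameters occur in pairs $\pm a$, then $\mu_1=0$ however many of them there are. A weight is not centred as soon as some $c\in\cS$ is algebraically independent of each other element of $\cS$ taken singly, for then the factor $1-ic$ cannot cancel in $\Pi(i)$. Note also that the theorem concerns contiguous relations. It makes no claim about an isolated product formula that is not accompanied by one.
\end{rem}

Proposition~\ref{pearson} and Theorem~\ref{main} together give, for example, the following.

\begin{cor}
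The Ismail--Stanton--Viennot weight \cite{ISV} and the six-parameter weight of \cite[Section~5]{Liu}, namely
\[
\frac{h(\cos2\theta;1)}{h(\cos\theta;t_1,\dots,t_5)}
\quad\text{and}\quad
\frac{h(\cos2\theta;1)\,h(\cos\theta;t_4t_5t_6)}{h(\cos\theta;t_1,\dots,t_5)},
\]
have order exactly two.
\end{cor}

Rahman and Suslov \cite{RS} catalogued the beta integrals that come from Pearson equations of low degree. Rains and Spiridonov \cite{RainsSpir} found contiguous relations of every order for the elliptic analogue of the family \eqref{balance}. These works construct relations. We know of no earlier result that rules them out under arbitrary specializations, although five is also the largest number of parameters in Au's list of Wilf--Zeilberger seeds \cite{Au}. Our algebraic result is related in spirit to the theorem of Pereira and Yuzvinsky \cite{PY} that a three-term identity between products of linear forms involves boundedly many variables. Its proof is different.

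In Section~2 we let $q\to1$ and reduce Theorem~\ref{main} to two algebraic statements. They are proved in Sections~3 and~4. Section~5 applies them to multiple integrals.

\section{The proof of Theorem~\ref{main}}

We first need an instance of the saddle point method. Put $q=e^{-\varepsilon}$. For $1\le j\le n$ let $z_j(t)$ be the root of
\begin{equation}\label{saddle}
z^{-2n-2}\,\Pi(z)=1
\end{equation}
that is analytic at $t=0$ and takes there the value $e^{i\pi j/(n+1)}$. Let
\[
\Gamma_j(\theta)=\exp\Bigl(-\frac{n+1}{\varepsilon}\Bigl(\theta-\frac{\pi j}{n+1}\Bigr)^2\Bigr).
\]

\begin{prop}\label{laplace}
Let $t$ be small. For every Laurent polynomial $g$ we have, as $\varepsilon\to0$,
\[
\int_{\R}\Gamma_j(\theta)v(\theta)g(z)\,d\theta=J_j(\varepsilon)\bigl(g(z_j(t))+o(1)\bigr),
\]
where $J_j(\varepsilon)\neq0$ does not depend on $g$.
\end{prop}
\begin{proof}
The series $\log(u;q)_\infty=-\sum_{s\ge1}u^s/(s(1-q^s))$ shows that, uniformly for $|\operatorname{Im}\theta|\le1$,
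\[
v=e^{\Psi/\varepsilon}(A+O(\varepsilon)),\qquad \Psi=\sum_{c\in\cS}e_c\bigl(\operatorname{Li}_2(cz)+\operatorname{Li}_2(c/z)\bigr),
\]
where $A$ is analytic, periodic and free of zeros. Since $\Psi$ is small, the phase $\varepsilon\log\Gamma_j+\Psi$ has a critical point near $\pi j/(n+1)$. Its real part is strictly concave on the horizontal line through that point. Since $\Psi'=-i\log\Pi$, the critical point satisfies \eqref{saddle}. We move the path of integration to this line and apply Laplace's method.
\end{proof}

For the algebraic statements we use logarithmic coordinates $\xi=\log t\in\C^N$. From now on a \emph{monomial} is a function $c\exp\langle\alpha,\xi\rangle$ with $c\in\C^*$ and \emph{exponent} $\alpha\in\Q^N$. The \emph{rank} of a set of monomials is the dimension of the span of their exponents.

Let $\cR$ be the ring of finite sums of monomials. Any finitely many of its elements lie in a ring of Laurent polynomials, where we may use unique factorization and Gauss's lemma. A \emph{subspace} means a complex translate of a linear subspace defined over $\Q$, and likewise for a \emph{hyperplane}. All our notions make sense on a subspace. For a monomial $a$ we put $X(a)=a+a^{-1}$, so that
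\begin{equation}\label{diff}
X(a)-X(b)=a^{-1}(1-ab)(1-a/b).
\end{equation}

\begin{defn}
A nonzero element of $\cR$ is split if it is a monomial times a product of binomials $1-u$, where the $u$ are monomials. A nonzero polynomial in $\cR[x]$ is toric if all its roots have the form $X(b)$ with $b$ a monomial. It is admissible if it is not toric, is irreducible over the fraction field of $\cR$, and has coprime coefficients.
\end{defn}

A factor of a split function is split, and the restriction of a split function to a subspace is split or zero. A polynomial that is not toric has an admissible factor. An admissible polynomial does not vanish identically on any hyperplane.

\begin{thm}\label{algebra}
Let $f$ be admissible of degree $m$. Let $\cS$ be a finite set of monomials, of rank $d$, such that $f(X(a))$ is split for every $a\in\cS$. Then $d\le2m+3$.

If $d=2m+3$, there is a subspace $\Sigma$ of codimension $j\le m+1$ on which $f$ vanishes identically, and on which the functions $X(a)$, $a\in\cS$, have at most $d-j$ distinct restrictions.
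\end{thm}

Put $\rho_a(z)=(1-az)/(z-a)$. Then $\rho_a(1/z)=\rho_{1/a}(z)=1/\rho_a(z)$.

\begin{thm}\label{extremal}
Let $\cS$ be a finite set of nonconstant monomials, distinct up to inversion and of rank $d$. Let
\[
R(z)=z^p\prod_{a\in\cS}\rho_a(z)^{e_a},
\]
where $p$ and the $e_a\ne0$ are integers. Suppose that $R(z_*)=1$, where $z_*+z_*^{-1}$ is a root of an admissible polynomial $f$ of degree $m$. Then $d\le2m+3$.

If $d=2m+3$, then $p=0$, the set $\cS$ has $2m+4$ elements, all the $|e_a|$ have a common value $e$, and
\[
\prod_{a\in\cS}a^{e_a/e}=1,\qquad \prod_{a\in\cS}\rho_a(z_*)^{e_a/e}=1 .
\]
\end{thm}

Granting these two results, we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $n=1$, and write $z(t)=z_1(t)$ and $x(t)=z(t)+z(t)^{-1}$. By the triple product identity and Poisson summation,
\[
h(\cos2\theta;1)=C(q)\sin\theta\sum_{s\in\mathbb{Z}}\bigl(\Gamma_1(\theta+2\pi s)-\Gamma_1(-\theta+2\pi s)\bigr).
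\]
Hence $\mu_j=C(q)\int_\R\Gamma_1v\,x^j\sin\theta\,d\theta$, and Proposition~\ref{laplace} gives
\[
\lim_{q\to1}\mu_j/\mu_0=x(t)^j .
\]
In particular the mean tends to $0$ identically if and only if $z(t)=i$, that is, if and only if $w$ is centred.

Take a relation $\sum_{j\le r}p_j(t,q)\mu_j=0$ whose coefficients are polynomials in $t$ and $q^{1/M}$. After division by a power of $q^{1/M}-1$, they do not all vanish at $q=1$. In the limit we obtain $\sum_{j\le r}p_j(t,1)x(t)^j=0$.

If $x(t)=X(b)$, then $z(t)$ is a monomial. It is analytic and nonzero at $t=0$, so it is the constant $i$, which is excluded. Therefore $x(t)$ is a root of an admissible polynomial of degree $m\le r$. We apply Theorem~\ref{extremal} to
\[
R(z)=z^{-4}\Pi(z)=z^{-4+\sum e_c}\prod_{c\in\cS}\rho_c(z)^{e_c}
\]
and find that $d\le2m+3\le2r+3$.

Suppose that $d=2r+3$, so that $m=r$. Let $k_+$ of the $e_c$ be positive and $k_-$ negative. Theorem~\ref{extremal} gives $k_++k_-=2r+4$ and $e(k_+-k_-)=4$. As $t\to0$ we have $\rho_c(z(t))\to1/i$, so its last assertion shows that $4$ divides $k_+-k_-$. Hence $e=1$, $k_+=r+4$, $k_-=r$ and $\prod c^{e_c}=1$.

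Finally, take variables $t_{ij}$ with $1\le i\le r+4$ and $1\le j\le r$, and put $a_i=\prod_jt_{ij}$ and $b_j=q\prod_it_{ij}$. This weight satisfies \eqref{balance}, is not centred, and has $2r+3$ free parameters. Its order is at most $r$ by Proposition~\ref{pearson}, and at least $r$ by the inequality just proved.
\end{proof}

\section{Polynomials with split values}

In this section we prove Theorem~\ref{algebra}. The idea is that restriction to a suitable hyperplane lowers the degree by one and the rank by at most two.

A \emph{wall} is a hyperplane on which some $f(X(a))$, $a\in\cS$, vanishes. The \emph{direction} of a hyperplane is the exponent, up to a scalar, of a nonconstant monomial that is constant on it. The \emph{value} of $a$ on a subspace is the restriction of $X(a)$. We write $\alpha,\alpha',\beta_i$ for the exponents of $a,a',b_i$. We shall use three simple facts.
\begin{itemize}
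\item Restriction to a subspace of codimension $j$ lowers the rank by at most $j$.
\item A set of monomials with $j$ values on a subspace has rank at most $j$ there.
\item Two monomials that agree on two nonparallel hyperplanes are equal.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{algebra}]
We use induction on $m$ and distinguish four cases. Only the second uses the induction hypothesis, and it cannot occur for $m=1$.

\medskip
\emph{Case 1: there are no walls.} Then every $f(X(a))$ is a monomial. If $a$ and $a'$ have independent exponents, the two monomials agree where $a=a'$ and where $aa'=1$, so they are equal. If $d>m$, then $f$ takes the same value at $m+1$ distinct points, which is impossible. So $d\le m$.

\medskip
\emph{Case 2: $f|_H$ is not toric for some wall $H$.} Let $f'$ be an admissible factor of $f|_H$, of degree $m'$. Let $\cS_0$ consist of those $a$ whose value on $H$ is a root of $f|_H$. This set is not empty, and its values are not roots of $f'$. So $m'<m$, and $\cS_0$ has at most $m-m'$ values on $H$.

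For $a\notin\cS_0$, the function $f'(X(a))$ divides $f(X(a))|_H$ and is therefore split. By induction,
\[
d\le1+(2m'+3)+(m-m')\le2m+3 .
\]
If equality holds, then $m'=m-1$, the set $\cS_0$ has one value on $H$, and $\cS\setminus\cS_0$ has rank $2m'+3$ on $H$. Let $\Sigma$, of codimension $j'\le m$ in $H$, be the subspace given by the theorem for $f'$. Then $f$ vanishes on $\Sigma$, and $\cS$ has at most $2m'+3-j'+1=d-(j'+1)$ values there, as required.

\medskip
In the remaining cases there are walls, and $f$ is toric on each of them.

\medskip
\emph{Case 3: $f$ vanishes identically on the intersection $\Sigma$ of two nonparallel walls.} Expand $f$ in two coordinates $\sigma=(\sigma_1,\sigma_2)$ that vanish on $\Sigma$. Let $\phi(x,\sigma)$ be the lowest homogeneous part, which has positive degree in $\sigma$. In this case monomials and exponents are taken on $\Sigma$, unless a wall is named.

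Let $\cS_0$ consist of those $a$ with $\phi(X(a),\sigma)\equiv0$. If it has $m_0$ values on $\Sigma$, we divide $\phi$ by the corresponding factors $x-X(a)$. The quotient $\psi$ has degree at most $m_1=m-m_0$ in $x$. If $\cS_0=\cS$, then $d\le m+2$, so assume otherwise.

For $a\notin\cS_0$, the expression $\phi(X(a),\sigma)$ is the lowest homogeneous part of the split function $f(X(a))$. Hence
\begin{equation}\label{separate}
\psi(X(a),\sigma)=B_a\,L_a(\sigma),
\end{equation}
where $B_a$ is a nonzero function on $\Sigma$ and $L_a$ is a nonempty product of linear forms with constant coefficients. The zero lines of these forms are the walls through $\Sigma$ on which $f(X(a))$ vanishes. Let $H_1,H_2,\dots$ be all the walls that arise in this way. Let $\psi_j(x)$ be $\psi$ evaluated at a fixed nonzero vector $\sigma$ along $H_j$.

If some $\psi_j$ is zero, then by \eqref{separate} every $f(X(a))$ with $a\notin\cS_0$ vanishes on $H_j$. These $a$ have at most $m$ values on $H_j$, and $d\le2+m_0+m\le2m+2$.

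So let all the $\psi_j$ be nonzero. Then $\phi$, evaluated along $H_j$, is the leading term at $\Sigma$ of the toric polynomial $f|_{H_j}$. Hence $\psi_j$ is toric. By \eqref{separate}, the value of each $a\notin\cS_0$ is a root of some $\psi_j$. If all the $\psi_j$ have the same roots with the same multiplicities, then $d\le2+m_0+m_1=m+2$. Otherwise we may suppose that
\[
\frac{\psi_1(x)}{\psi_2(x)}=\lambda\,U(x),\qquad U(x)=\prod_{i=1}^{s}(x-X(b_i))^{n_i}.
\]
Here $\lambda$ is free of $x$, the $X(b_i)$ are the $s\le2m_1$ distinct roots of $\psi_1\psi_2$, and not all $n_i$ are zero. Let $A$ be the span of the $\beta_i$.

Let $\cS_1$ consist of those $a\notin\cS_0$ whose value is none of the $X(b_i)$. By \eqref{separate}, $\lambda U(X(a))$ is a nonzero constant for each $a\in\cS_1$. Therefore
\begin{equation}\label{samediv}
\text{the functions }U(X(a)),\ a\in\cS_1,\text{ all have the same divisor.}
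\end{equation}
Suppose that some $a\in\cS_1$ has $\alpha\notin A$. The hyperplanes $ab_i^{\pm1}=1$ belonging to different $i$ are then distinct. So by \eqref{diff} the divisor in \eqref{samediv} is nonzero, and its directions are among the $\alpha\pm\beta_i$. For any $a'\in\cS_1$ they are also among the $\alpha'\pm\beta_i$, whence $\alpha'\in A+\Q\alpha$. Whether or not such an $a$ exists, we obtain
\[
d\le2+m_0+2m_1+1=2m+3-m_0 .
\]

Assume now that $d=2m+3$. Then $m_0=0$, $s=2m$, the $\beta_i$ are independent, every $n_i$ is $\pm1$, and some $a\in\cS_1$ has $\alpha\notin A$. Let $a'\in\cS_1$, and write $\alpha'=\kappa\alpha+\beta$ with $\beta\in A$. By \eqref{samediv} we have $\kappa\neq0$ and
\[
\{(\beta\pm\beta_i)/\kappa\}=\{\pm\beta_i\}.
\]
Summing over these sets gives $\beta=0$, and then $\kappa=\pm1$. After inverting $a'$ if necessary, we have $\alpha'=\alpha$. By \eqref{samediv} again, $1-ab_1$ and $1-a'b_1$ have the same zeros, so $a'=a$ on $\Sigma$. Thus $\cS$ has at most $2m+1=d-2$ values on $\Sigma$. This is the assertion of the theorem with $j=2$.

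\medskip
\emph{Case 4: $f$ vanishes identically on no intersection of two nonparallel walls.} We assume that $d>2m+2$ and derive a contradiction.

For any wall $H$, write $f|_H=\lambda\prod_i(x-X(b_i))$. The product is not empty. Since $d>m+1$, some $f(X(a))$ does not vanish on $H$, and $\lambda$ divides its restriction. A zero of $\lambda$ would therefore give a second wall on whose intersection with $H$ the polynomial $f$ vanishes. Hence $\lambda$ is a monomial.

Fix $H$. Let $A\subset\Q^N$ be spanned by its direction and by lifts of the $\beta_i$, so that $\dim A\le m+1$. If $a\in\cS$ and $\alpha\notin A$, then $f(X(a))|_H$ is nonzero and has zeros. By \eqref{diff}, these have directions $\alpha\pm\beta_i$. Consequently:
\begin{equation}\label{dirs}
\parbox{0.8\textwidth}{every wall of $f(X(a))$ has its direction in $A+\Q\alpha$, and at least one has its direction outside $A$.}
\end{equation}

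Choose a wall $H'$ with direction $\gamma\notin A$, and write $f|_{H'}=\lambda'\prod_i(x-X(b_i'))$. The two factorizations agree on $H\cap H'$. After reordering and inverting the $b_i'$, we have $\lambda=\lambda'$ and $b_i=b_i'$ there. Monomials on $H$ and $H'$ that agree on the intersection extend to a monomial on $\C^N$. So there is a toric polynomial
\[
f_0=\hat\lambda\prod_i(x-X(\hat b_i)),
\]
of degree at most $m$, that agrees with $f$ on both $H$ and $H'$. Here $\hat\lambda$ is a monomial, and the exponents of the $\hat b_i$ lie in $A$.

Let $a\in\cS$ with $\alpha\notin A+\Q\gamma$. Put $g=f(X(a))/f_0(X(a))$, so that $g=1$ on $H$ and on $H'$. By \eqref{dirs} and \eqref{diff}, the zeros and poles of $g$ are hyperplanes with directions in $A+\Q\alpha$. This space does not contain $\gamma$. Distinct hyperplanes of this kind therefore cut $H'$ in distinct hyperplanes, and nothing can cancel on restriction to $H'$. Hence $g$ has no zeros or poles. It is a monomial, and so $g=1$.

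Thus $X(a)$ is a root of $f-f_0$. This polynomial is nonzero because $f$ is not toric, so it has at most $m$ roots. It follows that
\[
d\le\dim(A+\Q\gamma)+m\le2m+2,
\]
which is the desired contradiction.
\end{proof}

\section{The case of equality}

The next proposition is a multiplicative form of the theorem of Ehrenfeucht and Pe\l czy\'nski on polynomials with separated variables; see \cite{Schinzel}. We use Gordan's extension of L\"uroth's theorem, also found in \cite{Schinzel}: in characteristic zero, a subfield of $K(u_1,\dots,u_n)$ of transcendence degree one over $K$ is generated by one element.

\begin{prop}\label{irred}
Let $K$ be algebraically closed of characteristic zero, and let $n\ge3$. Let $g_j\in K(u_j)$, $1\le j\le n$, be nonconstant. Suppose that the multiplicities of the zeros and poles of $g_1,\dots,g_n$, taken together, have greatest common divisor $1$. Then the numerator of $g_1\cdots g_n-1$ is irreducible in $K[u_1,\dots,u_n]$.
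\end{prop}
\begin{proof}
Put $G=g_2\cdots g_n$, and let $K(Y)$ be the algebraic closure of $K(G)$ in $K(u_2,\dots,u_n)$. Write $G=\varphi(Y)$.

On $(\mathbb{P}^1)^{n-1}$, the zeros of $G$ are hypersurfaces $u_j=\text{const}$. Two of them with different $j$ meet at points where $G$ is regular. Since $\varphi$ is finite, the map $Y$ is regular there too, and so it has the same value on both hypersurfaces. As $n-1\ge2$, it follows that $\varphi$ has only one zero on $\mathbb{P}^1$. Likewise it has only one pole. We may thus assume that $G=Y^s$.

The integer $s$ divides the multiplicities of $g_2,\dots,g_n$, so it is prime to the greatest common divisor of those of $g_1$. Hence the curve $Y^s=1/g_1(u_1)$ is irreducible. Its equation, as a polynomial in $u_1$, is irreducible over $K(Y)$. It remains so over $K(u_2,\dots,u_n)$, in which $K(Y)$ is algebraically closed. Finally, a factor free of $u_1$ would divide both the numerator and the denominator of $G$.
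\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Write $R=P/Q$, where $P$ and $Q$ are coprime products of factors $z$, $1-az$ and $z-a$. Put $F(z)=z^mf(z+z^{-1})$. Its $2m$ roots are distinct, and they are the conjugates of $z_*$ and their inverses. Since $R(1/z)=1/R(z)$, Gauss's lemma shows that $F$ divides $P-Q$.

At $z=a\in\cS$, one of $P$ and $Q$ vanishes and the other is split. So $f(X(a))$ is split, and Theorem~\ref{algebra} gives $d\le2m+3$.

Now let $d=2m+3$, and take $\Sigma$ from Theorem~\ref{algebra}. The set $\cS$ has rank at least $d-j$ on $\Sigma$, and at most $d-j$ values there. We may replace $(a,e_a)$ by $(1/a,-e_a)$ without affecting the assertions. After doing so where necessary, $\cS$ falls into $n=d-j\ge m+2$ classes. The members of a class are equal on $\Sigma$, and the $n$ restrictions have independent exponents.

Since $F$ vanishes on $\Sigma$, we have $R=1$ there. Hence $p=0$, and the $e_a$ in each class add up to $0$. In particular the $i$th class has $n_i\ge2$ elements.

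Choose $c_i$ in the $i$th class, and write its members as $a=c_iv_a$, with $v_a=1$ on $\Sigma$. We can take as independent variables suitable roots $u_i$ of the $c_i$, together with further variables on which alone the $v_a$ depend. Let $K_0$ be the algebraic closure of the field generated by these further variables. Let $e$ be the greatest common divisor of the $e_a$, and put $\epsilon_a=e_a/e$. Then $R=R_0^e$, where
\[
R_0=g_1\cdots g_n,\qquad g_i=\prod_{a\text{ in class }i}\Bigl(\frac{1-c_iv_az}{z-c_iv_a}\Bigr)^{\epsilon_a}.
\]

The polynomial $F$ has one irreducible factor, or two that are exchanged by $z\mapsto1/z$. On the roots of each factor, $R_0$ equals a fixed $e$th root of unity. One factor vanishes on $\Sigma$, where $R_0=1$. Hence $R_0=1$ at all roots of $F$, and in particular $R_0(z_*)=1$.

We now count the $\sum|\epsilon_a|$ roots of $R_0=1$ on the projective line. Call a root \emph{fixed} if it lies in $K_0\cup\{\infty\}$. Let $D_i=\sum\epsilon_a[v_a]$, summed over the $i$th class, be regarded as a divisor on $K_0^*$. The elements of $K_0^*$ that preserve every $D_i$ under multiplication form a finite group. Let $\kappa$ be its order, and put $\nu=\min n_i$.

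Let $z_0\ne0,\infty$ be a fixed root. Each $g_i(z_0)$ is then independent of $c_i$. Comparing its zeros and poles, we see that $z_0^2$ preserves $D_i$. So there are at most $2\kappa$ such roots, and they are roots of unity. They are simple, because at $z=z_0$ we have
\[
z\frac{\partial}{\partial z}\log g_i=-\sum_{a\text{ in class }i}\epsilon_a\frac{1+c_iv_az_0}{1-c_iv_az_0},
\]
which is not constant in $c_i$.

At $z=0$ we have $R_0(0)=\prod a^{-\epsilon_a}$ and
\[
\log\frac{R_0(z)}{R_0(0)}=\sum_{s\ge1}\frac{z^s}{s}\sum_{i=1}^n\ \sum_{a\text{ in class }i}\epsilon_a\bigl(c_i^{-s}v_a^{-s}-c_i^sv_a^s\bigr).
\]
In a class with $\nu$ elements, the $v_a^\kappa$ take $\nu/\kappa$ distinct values, each with a nonzero total weight. These weights add up to zero, so $\nu\ge2\kappa$. By Vandermonde's determinant, $\sum\epsilon_av_a^s\ne0$ for some positive $s\le\nu-\kappa$. Thus $0$ has multiplicity at most $\nu-\kappa$ as a root, and by symmetry so has $\infty$. In all, there are at most $2\nu$ fixed roots, counted with multiplicity.

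Apply Proposition~\ref{irred} over the algebraic closure of $K_0(z)$. It shows that the numerator of $R_0-1$ has exactly one irreducible factor involving the $u_i$, and that this factor is simple. No root of $F$ is fixed, because $f$ is admissible. So the roots that are not fixed are exactly the $2m$ roots of $F$. Therefore
\[
2m\ge\sum_a|\epsilon_a|-2\nu\ge\sum_in_i-2\nu\ge(n-2)\nu\ge2m .
\]
Equality holds throughout. This gives $n=m+2$, all $n_i=2$, all $|\epsilon_a|=1$, and exactly four fixed roots. Since $\nu=2$ forces $\kappa=1$, two of these are $0$ and $\infty$. Hence $\prod a^{\epsilon_a}=1$, and the theorem is proved.
\end{proof}

\section{An application to multiple $q$-beta integrals}

For $w$ as in \eqref{weight} and $n\ge1$, consider the weight
\[
W=\prod_{j<k}h(\cos(\theta_j+\theta_k);1)\,h(\cos(\theta_j-\theta_k);1)\prod_{j=1}^nw(\theta_j)
\]
on $[0,\pi]^n$. Write $\langle g\rangle=\int gW/\int W$. Let $E_1,\dots,E_n$ be the elementary symmetric polynomials in $x_j=2\cos\theta_j$.

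Gustafson \cite{Gustafson} proved that if $w$ has the denominator parameters $a_1,\dots,a_{2n+3}$ and the single numerator parameter $A=a_1\cdots a_{2n+3}$, then
\begin{equation}\label{gus}
\int W=C_n(q)\,\frac{\prod_j(A/a_j;q)_\infty}{\prod_{j<k}(a_ja_k;q)_\infty},
\end{equation}
where $C_n(q)$ does not depend on the parameters. This integral is extremal in the following sense.

\begin{thm}
Suppose that $\langle E_1\rangle,\dots,\langle E_n\rangle$ are rational functions of $t$ and of fractional powers of $q$. Suppose also that $\Pi(\zeta)$ is not identically $1$ for some $\zeta$ with $\zeta^{2n+2}=1$. Then $w$ has at most $2n+3$ free parameters, and this bound is attained.

If $w$ has exactly $2n+3$ free parameters, then $\cS$ consists of $2n+3$ monomials with $e_c=1$ and of their product, for which $e_c=-1$.
\end{thm}
\begin{proof}
Put $\vartheta(u)=(u;q)_\infty(q/u;q)_\infty$ and $z_j=e^{i\theta_j}$. Then $W=\Theta\Delta\prod_jv(\theta_j)$, where
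\begin{align*}
\Theta&=\prod_jz_j^{-1}\vartheta(z_j^2)\prod_{j<k}z_j^{-1}\vartheta(z_jz_k)\vartheta(z_j/z_k),\\
\Delta&=\prod_j(z_j-z_j^{-1})\prod_{j<k}(x_j-x_k).
\end{align*}
We write $\Theta$ as a determinant, following the argument of \cite{RosSch}. It is antisymmetric and odd in each $\theta_j$. Under $z_j\mapsto qz_j$ it is multiplied by $q^{-n-1}z_j^{-2n-2}$. The holomorphic functions on $\C^*$ that are odd in $\theta$ and have this multiplier form a space of dimension $n$. For small $\varepsilon$ a basis is
\[
\varphi_j(\theta)=\sum_{s\in\mathbb{Z}}\bigl(\Gamma_j(\theta+2\pi s)-\Gamma_j(-\theta+2\pi s)\bigr),\qquad1\le j\le n,
\]
because $\varphi_j(\pi k/(n+1))\to\delta_{jk}$ as $\varepsilon\to0$. Hence $\Theta$ is a constant multiple of $\det(\varphi_j(\theta_k))$. For a symmetric polynomial $g$ in the $x_j$, it follows that
\[
\int gW=C(q)\int_{\R^n}g\,\Delta\prod_{j=1}^n\Gamma_j(\theta_j)v(\theta_j)\,d\theta_j .
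\]

Apply Proposition~\ref{laplace} in each variable. For small $t$, the factor $\Delta$ does not vanish at $(z_1(t),\dots,z_n(t))$. So $\langle g\rangle$ tends to $g(x_1(t),\dots,x_n(t))$ as $q\to1$, where $x_j(t)=z_j(t)+z_j(t)^{-1}$. By the first hypothesis, $\prod_j(x-x_j(t))$ therefore has coefficients in $\C(t)$.

By the second hypothesis, some $z_j(t)$ is not constant. As in Section~2, $x_j(t)$ is then a root of an admissible polynomial $f$ of degree $m\le n$. Theorem~\ref{extremal}, applied to $R=z^{-2n-2}\Pi(z)$, gives $d\le2n+3$.

If $d=2n+3$, then $m=n$, so $x_1(t)$ is a root of $f$. With $k_\pm$ as in Section~2, we have $k_++k_-=2n+4$ and $e(k_+-k_-)=2n+2$. Take $z_*=z_1(t)$ in Theorem~\ref{extremal} and let $t\to0$. This shows that $2n+2$ divides $k_+-k_-$. Hence $e=1$, $k_-=1$ and $\prod c^{e_c}=1$.

To attain the bound, take independent $a_1,\dots,a_{2n+3}$ and the numerator parameter $qA$. Multiplying $W$ by $\prod_k(1-a_jx_k+a_j^2)$ gives the integrand of \eqref{gus} with $a_j$ replaced by $qa_j$. The resulting integrals have rational ratios. For $1\le j\le n+1$ these multipliers span the same space as $1,E_1,\dots,E_n$, so all the $\langle E_j\rangle$ are rational. The second hypothesis holds because the factor $1-a_1\zeta$ does not cancel in $\Pi(\zeta)$ when $\zeta\neq\pm1$.
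\end{proof}

\end{document}
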